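\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arc}{arc}
\DeclareMathOperator{\im}{Im}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\rH{{\rm H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cB{\mathcal{B}}
\newcommand\cL{\mathcal{L}}
\newcommand\cT{\mathcal{T}}
\newcommand\sw{\mathsf{w}}

\begin{document}

\title[Decaying perturbations of disordered lattices]{Decaying perturbations of random $\delta'$-lattices and of the Anderson model: the threshold for absolutely continuous spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$\delta'$-interaction, Anderson localization, absolutely continuous spectrum, decaying perturbation}
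\subjclass[2020]{47B80; 81Q10; 81Q35; 82B44}

\begin{abstract}
We consider the lattice $\Z^d$, $d\ge2$, with random $\delta'$-interactions at the vertices, and the Anderson model on $\Z^d$, at energies where the fractional moment criterion for localization holds. We prove that, almost surely, an arbitrarily small change of the coupling constants which vanishes at infinity produces absolutely continuous spectrum at all these energies. We also find the critical decay exponent. A perturbation of size $(\log|x|)^{-\alpha}$ with this effect exists if $\alpha<d$. If $\alpha>d$, then the spectrum remains singular for all perturbations of that size simultaneously.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Hamiltonian $\rH^{\delta'}_\beta$ which acts as $-d^2/dx^2$ on the edges of the cubic lattice and has a $\delta'$-interaction of strength $\beta_x$ at each vertex $x\in\Z^d$. The edges are unit segments oriented along the axes. A function $f\in\bigoplus W^{2,2}$ is in the domain if at every vertex its $2d$ one-sided derivatives have a common value $f'(x)$ and
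\begin{equation}\label{bc}
\sum_{j=1}^d\big(f(x+0e_j)-f(x-0e_j)\big)=\beta_xf'(x).
\end{equation}
The operator is self-adjoint for bounded real $\beta$. For $d=1$ it is the model of Gesztesy and Holden \cite{GH}. For $d\ge2$ it is, up to signs on the edges, Exner's $\delta'_s$-lattice \cite{Ex}.

In one dimension $\delta'$-interactions are known to favour singular spectrum \cite{AEL}. Kostenko and Malamud \cite{KM} treated them as form perturbations of the direct sum $\rH^N$ of the Neumann problems on the edges. They proved a Birman type theorem on the stability of the essential spectrum, and pointed out that small perturbations of $\rH^N$ also leave the spectrum singular. In any dimension, a change of $\beta$ which tends to zero at infinity preserves the essential spectrum (see \eqref{krein}). We ask whether it also preserves singularity of the spectrum when the unperturbed operator is localized by disorder.

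The same question arises for the Anderson model, and we treat both operators at once. Let $A$ be the adjacency matrix of $\Z^d$. For bounded $V:\Z^d\to\R$, let $\rH_V$, the functions $p,t$ and the open set $\Omega\subseteq\R$ be given by either of the lines
\begin{align}
\rH_V&=\rH^{\delta'}_{-V},& p(k^2)&=-\frac{2d\cot k}{k},& t(k^2)&=\frac1{k\sin k},& \Omega&=\R\setminus\{\pi^2m^2\}_{m\ge0},\label{mod1}\\
\rH_V&=V-A,& p(z)&=z,& t(z)&=1,& \Omega&=\R.\label{mod2}
\end{align}
In both cases the spectral problem in $\Omega$ reduces to the matrix
\[
T_V(z):=V-p(z)-t(z)A\quad\text{in }\ell^2(\Z^d).
\]
Let the $V_x$ be independent, with a common bounded density $\rho$ which is positive and continuous on a bounded interval $(\omega_-,\omega_+)$ and vanishes outside it. Let $G_B$ be the inverse of the restriction of $T_V$ to a cube $B$. We call an open set $U\subseteq\Omega$ a \emph{localization region} if
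\begin{equation}\label{inspec}
\omega_--2d|t(E)|<p(E)<\omega_++2d|t(E)|,\qquad E\in U,
\end{equation}
and if for every compact subset of $U$ there are $s\in(0,1)$ and $C,c>0$ such that, for $E$ in this subset and all cubes $B$,
\begin{equation}\label{FM}
\EE|G_B(x,y;E)|^s\le Ce^{-c|x-y|},\qquad x,y\in B.
\end{equation}
Condition \eqref{inspec} places $U$ in the almost sure spectrum. Condition \eqref{FM} is the localization criterion of Aizenman and Molchanov. It holds wherever $|t(E)|\,\|\rho\|_\infty<c_d$, with $c_d>0$ depending only on $d$ \cite{AM}. See \cite{ASFH} for other regimes and \cite{KP} for metric graphs.

Let us recall what is known about a perturbation $W$ which may depend on $V$. A rank one perturbation can turn dense point spectrum into singular continuous spectrum \cite{DMS}, \cite{Go}, but for the localized Anderson model the resulting measures are zero-dimensional \cite{DJLS}. By the Kato--Rosenblum theorem, no $W\in\ell^1$ creates absolutely continuous spectrum. For the Anderson model with $d=1$ the same is true for \emph{every} $W$ tending to zero, because $V+W$ and $V$ have the same right limits \cite{LS}, \cite{Re}. For one-dimensional quasi-periodic operators see \cite{DLYZ}.

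Our main result shows that this rigidity fails in every dimension $d\ge2$, and locates the decay rate at which it fails. Set $\lambda(x):=\log_2(2+|x|)$.

\begin{theorem}\label{main}
Let $d\ge2$ and let $U$ be a localization region. Then the following holds with probability one.
\begin{itemize}
\item[(i)] If $\alpha>d$, then for every real $W$ with $W_x=O(\lambda(x)^{-\alpha})$ the operator $\rH_{V+W}$ has no absolutely continuous spectrum in $U$.
\item[(ii)] If $0<\alpha<d$ and $\varepsilon>0$, then there is a real $W$ with $|W_x|\le\varepsilon\lambda(x)^{-\alpha}$ such that almost every $E\in U$ belongs to the essential support of the absolutely continuous part of $\rH_{V+W}$. In particular, $\overline U\subseteq\sigma_{\rm ac}(\rH_{V+W})$.
\end{itemize}
\end{theorem}

The quoted result of \cite{AM} gives two unconditional statements.

\begin{corollary}
Let $d\ge2$.
\begin{itemize}
\item[(i)] For the $\delta'$-lattice with $\omega_-<0<\omega_+$, Theorem \ref{main} holds with $U=\{k^2:\ k>0,\ c_d|k\sin k|>\|\rho\|_\infty\}$.
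\item[(ii)] For the Anderson model with $\|\rho\|_\infty<c_d$, almost surely $\rH_V$ has pure point spectrum, while for every $\alpha<d$ there is an arbitrarily small $W=O(\lambda^{-\alpha})$ with $\sigma_{\rm ac}(\rH_V+W)=\sigma(\rH_V)$. For $\alpha>d$ and every $W=O(\lambda^{-\alpha})$ one has $\sigma_{\rm ac}(\rH_V+W)=\emptyset$.
\end{itemize}
\end{corollary}

We emphasize that $W$ has to depend on $V$, since at large disorder localization persists for each fixed bounded $W$. The borderline case $\alpha=d$ is not decided here, and we do not claim that the spectrum in (ii) is purely absolutely continuous.

The paper is organized as follows. Section \ref{s2} contains upper and lower bounds for $G_B$. In Section \ref{s3} we prove Theorem \ref{main}(i) by surrounding the origin with non-resonant surfaces, in the spirit of \cite{MS}, \cite{SS}, \cite{BSS}.

Section \ref{s4} contains the construction of $W$. Informally, the sites which $W$ can tune to a given energy are $\lambda^{\alpha/d}$ apart. For $\alpha<d$ the tunnelling amplitude between them is therefore $|x|^{-o(1)}$. The idea that chains of resonant sites conduct goes back to Lifshitz and Kirpichenkov \cite{LK} and Pendry \cite{Pe}. A single chain is of no use to us, because its bandwidth tends to zero. We build instead a binary tree of chains, in which every branch point divides an energy interval into two halves almost without reflection.

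In Section \ref{s5} we show that almost every energy travels to infinity along its own branch, and deduce Theorem \ref{main}(ii). Three standard facts are collected in the Appendix.

\textbf{Notation:} $|x|$ is the maximum norm and $B_r(x)=\{y\in\Z^d:|y-x|\le r\}$. The restriction of $T_V$ to a set $S$ is $T_S$, and $G_V=T_V^{-1}$. A prime on a function of $z$ denotes $d/dz$. Inner products are linear in the second argument. The letters $C,c$ denote positive constants, and $a\asymp b$ means $cb\le a\le Cb$.

\section{Green's function}\label{s2}

\subsection{Reduction to the vertices}
In both models $p\pm2dt$ are nonconstant Herglotz functions; for \eqref{mod1} they are $2d\tan(k/2)/k$ and $-2d\cot(k/2)/k$. Since $\|A\|=2d$, the operator $T_V(z)$ is invertible for $\im z>0$. Moreover, locally uniformly in $E\in\Omega$ and for small $\eta>0$,
\begin{equation}\label{herg}
-T_V'(E)\ge c,\qquad -\im T_V(E+i\eta)\ge c\eta .
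\end{equation}
Let $\sw$ be multiplication by $(1+|x|)^{-d}$. It is a Hilbert--Schmidt operator. Hence, by (A1), $\sw G_V(E+i\eta)\sw$ converges in norm as $\eta\downarrow0$ for $E$ in a set $\Omega_V$ of full measure in $\Omega$.

\begin{lemma}\label{support}
For every bounded real $V$, the set
\[
\Sigma(V):=\{E\in\Omega_V:\ \im G_V(x,x;E+i0)>0\ \text{for some }x\}
\]
is an essential support of the absolutely continuous part of $\rH_V$ in $\Omega$.
\end{lemma}

\begin{proof}
Only \eqref{mod1} needs an argument. Let $\gamma(z)u$ be the solution of $-f''=zf$ on the edges with $f'(x)=u_x$. On an edge with end values $u_0,u_1$ it equals $(u_0\cos k(1-r)-u_1\cos kr)/(k\sin k)$, $0\le r\le1$. So the left side of \eqref{bc} is $-(p+tA)u$, and Krein's formula (see \cite{BGP}) reads
\begin{equation}\label{krein}
(\rH_V-z)^{-1}=(\rH^N-z)^{-1}+\gamma(z)G_V(z)\gamma(\bar z)^*.
\end{equation}
For compactly supported $f$ the vector $\gamma(\bar z)^*f$ is finitely supported and holomorphic across $\Omega$. The density of the spectral measure of $f$ is thus $\pi^{-1}\im\langle\gamma(E)^*f,G_V(E+i0)\gamma(E)^*f\rangle$. Let $f$ run over a countable dense subset of $L^2$ on each edge. For every $E\in\Omega$ the vectors $\gamma(E)^*f$ span all finitely supported sequences, and the claim follows.
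\end{proof}

\subsection{Upper and lower bounds}
Fix a compact interval $I_*\subset U$. In this section $E\in I_*$, and the constants may depend on $I_*$. The norm $\|S\|_\mu:=\max_x\sum_y|S(x,y)|e^{\mu|x-y|}$ is submultiplicative.

\begin{lemma}\label{upper}
For each $s\in(0,1)$ there is $\mu>0$ such that
\[
\PP(\|G_B(E)\|_\mu>M)\le C|B|M^{-s},\qquad M\ge1.
\]
If $\|G_B(E)\|_\mu\le M$ and $|z-E|+\max_B|W|\le c/M$, then the Green function of $T_{V+W}(z)$ in $B$ has $\|\cdot\|_\mu$-norm at most $2M$.
\end{lemma}

\begin{proof}
All moments of $G_B(x,y;E)$ of order less than $1$ are uniformly bounded \cite{AM}. By H\"older's inequality, \eqref{FM} therefore holds for every $s\in(0,1)$. Now use Chebyshev's inequality. The second claim follows from the Neumann series.
\end{proof}

\begin{lemma}\label{lower}
For $x\ne y$ in a cube $B$ one has $\EE|G_B(x,y;E)|^{-1/4}\le C^{|x-y|}$.
\end{lemma}

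\begin{proof}
Suppose that $P$ is affine in each of the variables $V_a$, $a\in S$, and let $P_S$ be the coefficient of $\prod_{a\in S}V_a$. Integrating these variables one at a time gives
\begin{equation}\label{multi}
\EE|P_S/P|^{1/2}\le C^{|S|}.
\end{equation}
Let $\Pi\subseteq B$ be a shortest lattice path from $x$ to $y$, of length $m$. Let $N$ be the set of its neighbours in $B\setminus\Pi$, and let $O=B\setminus(\Pi\cup N)$. By Cramer's rule $G_B(x,y)=P/\det T_B$ with a cofactor $P$. The coefficient $P_N$ is the corresponding cofactor of $T_\Pi\oplus T_O$. As $T_\Pi$ is tridiagonal, $P_N=\pm t^m\det T_O$. Hence $\EE|\det T_O/P|^{1/2}\le C^m$.

Let $N_1\subseteq O$ be the set of neighbours of $N$, and let $\mathsf G$ be the restriction of $T_O^{-1}$ to $N_1$. The ratio $\det T_B/\det T_O$ is the determinant of a Schur complement of size $O(m)$, whose $j$-th singular value is at most $C+Cs_j(\mathsf G)$. Since $\mathsf G$ is real symmetric,
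\[
\Big|\frac{\det T_B}{\det T_O}\Big|\le C^m|\det(1+i\mathsf G)|\le C^m\sum_{S\subseteq N_1}\Big|\frac{\det T_{O\setminus S}}{\det T_O}\Big|.
\]
Here we expanded in principal minors and used Jacobi's identity. By \eqref{multi}, $\EE|\det T_B/\det T_O|^{1/2}\le C^m$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

The next lemma is a variant of Wegner's lower bound for the density of states \cite{We}.

\begin{lemma}\label{reson}
There is $r_0$ such that for all $r\ge r_0$ and $M\ge1$
\[
\PP\Big(\max_{|x|\le r_0}|G_{B_r(0)}(x,x;E)|\ge M\Big)\ge c/M .
\]
\end{lemma}

\begin{proof}
By \eqref{inspec} there are $\omega_-<\omega_1<\omega_2<\omega_3<\omega_4<\omega_+$ such that $(\omega_2,\omega_3)$ meets $(p-2d|t|,p+2d|t|)$ for all $E\in I_*$. Let $Q=B_{r_0}(0)$ and $B=B_r(0)$. For large $r_0$, the restriction of $p+tA$ to $Q$ has at least $c|Q|$ eigenvalues in $(\omega_2,\omega_3)$. This is more than twice the rank of the coupling between $Q$ and its complement. So, whatever $V$ is outside $Q$, the matrix $T_B$ has more negative eigenvalues when $V(Q)\subset[\omega_1,\omega_2]$ than when $V(Q)\subset[\omega_3,\omega_4]$.

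The number $\varsigma_x=V_x-1/G_B(x,x)$ does not depend on $V_x$; it is the zero of $\det T_B$ as a function of $V_x$. Draw one configuration of each of the two kinds uniformly at random, and pass from the first to the second one site at a time. At some site $x$ the number of negative eigenvalues drops, and at that moment $\varsigma_x\in[\omega_1,\omega_4]$. Each intermediate configuration has a bounded density with respect to $\PP$. Hence $\PP(\varsigma_x\in[\omega_1,\omega_4])\ge c$ for some $x\in Q$. Integration over $V_x$ gives $\PP(|V_x-\varsigma_x|\le1/M)\ge c/M$.
\end{proof}

\subsection{Good sites}
Given $0<\alpha<d$, fix $\alpha_1$ and $\sigma$ with $\alpha<\alpha_1<\sigma d<d$. Take $\mu$ from Lemma \ref{upper} with $s=1/2$, and set
\[
\ell(x):=\lambda(x)^\sigma,\qquad B(x):=B_{\lambda(x)^2}(x),\qquad g_x(z):=G_{B(x)}(z)\delta_x,
\]
where $g_x$ is extended by zero. A site $y$ is \emph{$E$-resonant} if $|g_y(y;E)|\ge\lambda(y)^{\alpha_1}$. A site $x$ is \emph{$E$-good} if
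\begin{itemize}
\item[(a)] $\|G_{B(x)}(E)\|_\mu\le e^{\sqrt{\ell(x)}}$,
\item[(b)] $|g_x(y;E)|\ge e^{-C_0(|x-y|+\ell(x))}$ for all $y\in B(x)\setminus\{x\}$,
\item[(c)] there is an $E$-resonant site within distance $\ell(x)/10$ of $x$.
\end{itemize}

\begin{lemma}\label{good}
If $C_0$ is large, then $\PP(x\text{ is not }E\text{-good})\le\exp(-\lambda(x)^c)$ for large $|x|$.
\end{lemma}

\begin{proof}
Lemmas \ref{upper} and \ref{lower} take care of (a) and (b). For (c), let $r=\lambda(x)^\epsilon$, where $\epsilon>0$ and $(\sigma-\epsilon)d>\alpha_1$. The cube $B_{\ell(x)/10}(x)$ contains $c\lambda(x)^{(\sigma-\epsilon)d}$ disjoint cubes of radius $r$. By independence and Lemma \ref{reson}, outside an event of probability $\exp(-\lambda(x)^c)$ one of these cubes $B$ has a site $y$ within $r_0$ of its centre with $|G_B(y,y)|\ge2\lambda(x)^{\alpha_1}$. For each possible pair $(B,y)$, the resolvent identity and \eqref{FM} give $\EE|G_B(y,y)-g_y(y)|^{1/4}\le Ce^{-cr}$. A union bound completes the proof.
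\end{proof}

\section{Operators with singular spectrum}\label{s3}

\begin{proof}[Proof of Theorem \ref{main}(i)]
It suffices to consider one $\alpha>d$ and one compact interval $I_*\subset U$. Choose $\alpha_2<\alpha$, $s<1$ and $\epsilon>0$ with $(1+\epsilon)d<s\alpha_2$. For $n\ge1$ put $m=\lceil n^{1+\epsilon}\rceil$. Call a point $o\in m\Z^d$ \emph{regular} for $E_0$ if $\|G_{B_{3m}(o)}(E_0)\|_\mu\le n^{\alpha_2}$. By Lemma \ref{upper} the probability of this tends to $1$. By (A2) and the Borel--Cantelli lemma, the following holds almost surely for large $n$ and all $E_0$ in a fixed $n^{-\alpha}$-net of $I_*$: every $*$-connected cluster of irregular points which meets $B_{2^{n+1}}(0)$ has at most $n^2$ points. This event does not involve $W$.

Now let $W=O(\lambda^{-\alpha})$, $E\in I_*\cap\Omega_{V+W}$ and $x_0\in\Z^d$. The function $\psi=G_{V+W}(E+i0)\delta_{x_0}$ is polynomially bounded and satisfies $T_{V+W}(E)\psi=\delta_{x_0}$. Take the point $E_0$ of the net nearest to $E$. For each irregular cluster form the union of the cubes $B_m(o)$ over its points. Add to $B_{2^n}(0)$ all such unions which meet it, and call the result $Q_n$.

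Suppose that $x\in Q_n$ and $y\notin Q_n$ are neighbours. The point $o\in m\Z^d$ nearest to $x$ is regular, since otherwise $y\in B_m(o)\subseteq Q_n$. Also $|o|\asymp2^n$, so the second part of Lemma \ref{upper} applies to $T_{V+W}(E)$ in $B_{3m}(o)$. Expressing $\psi$ through its values on the boundary of this cube, we get $|\psi(x)|+|\psi(y)|\le2^{Cn}e^{-\mu m}$. Green's formula in $Q_n$ gives
\[
|\im\psi(x_0)|\le|t(E)|\sum|\psi(x)\psi(y)|\le2^{Cn}e^{-2\mu m}\to0,
\]
where the sum is over all such pairs. Thus $E\notin\Sigma(V+W)$.
\end{proof}

\section{Construction of the perturbation}\label{s4}

\subsection{A Jacobi matrix on a tree}
A \emph{window of generation $n$} is an interval $I=[j2^{-n},(j+1)2^{-n}]\subset[-n,n]$, $j\in\Z$. We write $I=[E_I-2h_n,E_I+2h_n]$, where $h_n=2^{-n-2}$. Let $\hat I$ be the dyadic interval of which $I$ is a half. Represent $U$ as a union of closed dyadic intervals $I_*$ with disjoint interiors. For each $I_*$ we shall choose a large $n_0=n_0(I_*,V,\varepsilon)$. The windows $I\subset I_*$ of generation $n\ge n_0$ are called \emph{active}.

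Let $\nu_I$ be the semicircle probability measure on $I$, and let $\mu_I$ be the restriction of $2\nu_{\hat I}$ to $I$. If $I_1,I_2$ are the halves of $I$, then
\begin{equation}\label{split}
\nu_I=\tfrac12(\mu_{I_1}+\mu_{I_2}).
\end{equation}
By (A3) and scaling, the Jacobi parameters of $\mu_I$ satisfy
\begin{equation}\label{ab}
a_j^I=h_n(1+O(j^{-2})),\qquad a_j^I\asymp h_n,\qquad b_j^I=E_I+O(h_nj^{-2}),\qquad j\ge1.
\end{equation}
Given integers $N_I$, attach to each active window a path of \emph{nodes} $1,\dots,N_I$, called the \emph{wire} $I$. Join its last node to the first nodes of the wires $I_1$ and $I_2$. Let $J$ be the Jacobi matrix on this forest with entries $a^I_j,b^I_j$ on the wire $I$, and with entry $h_n/\sqrt2$ on the two edges leaving its last node.

From now on $n$ is the generation of the window at which an estimate is made. Constants and $o(\cdot)$ terms may depend on $I_*$, but not on the window or on $n_0$. A quantity is \emph{negligible} if it is $O(2^{-Nn})$ for every $N$.

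\begin{proposition}\label{reduction}
Almost surely there are a real $W$ with $|W|\le\varepsilon\lambda^{-\alpha}$, integers $N_I=2^{n+o(n)}$, and an identification of the nodes with distinct sites $v\in\Z^d$, $|v|=2^{n+o(n)}$, with the following properties. There are real numbers $\Lambda_v$, vectors $\Phi_v(z)\in\ell^2(\Z^d)$ and a symmetric kernel $\Xi(w,v;z)$, holomorphic in $z$ and real for real $z$, such that for $v$ in the wire $I$ and $|z-E_I|\le2^{2-n}$:
\begin{itemize}
\item[(i)] $\Phi_v$ is supported within distance $n^C$ of $v$, and
\[
T_{V+W}(z)\Phi_v(z)=\sum_w\Lambda_w\,(J-z+\Xi(z))(w,v)\,\delta_w+\text{negligible};
\]
\item[(ii)] $|\Xi(w,v)|\le2^{-9n/5}$ and $|\Xi'(w,v)|\le2^{-4n/5}$, and $\Xi(w,v)=0$ if $w$ is more than $n^4$ nodes away from $v$;
\item[(iii)] $|\Lambda_v|+\|\Phi_v'\|\le2^{o(n)}$, and $\sum_w|\langle\Phi_w,-T_V'\Phi_v\rangle-\delta_{wv}|=o(1)$ for real $z$, the sum being over the nodes $w$ at most $n^4$ nodes away from $v$. For the other nodes the supports of $\Phi_w$ and $T_V'\Phi_v$ are disjoint.
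\end{itemize}
\end{proposition}

The proof occupies the rest of this section.

\subsection{A tree of good sites}\label{s42}
We work in the plane $\Z^2\times\{0\}$. Number all windows consecutively, generation by generation and from left to right. If $I$ has number $\#I$ and generation $n$, put
\[
y_I=20n^4\,\#I=O(n^52^n),\qquad x_I=n^62^n-y_I.
\]
Assign to $I$ the segments $[x_{\hat I},x_I]\times\{y_I\}$ and $\{x_I\}\times[y_I,y_{I_2}]$, where $I_2$ is the right half of $I$. Within a generation $y_I$ increases and $x_I$ decreases. Hence, for large $n$, the only intersections are those of the vertical segment of $I$ with the horizontal segments of $I$ and of its two halves. Disjoint segments are at least $10n^4$ apart.

Widen each segment of $I$ by $n^4$ on both sides and prolong it by $2n^4$ at both ends. Let $L_n$ be the power of $2$ in $[10n^2,20n^2)$. A point of $L_n\Z^2$ in these two rectangles is \emph{open} if all sites of $\Z^d$ within distance $L_n$ of it are $E_I$-good. By Lemma \ref{good} and (A2), a rectangle of an active window fails to have an open lengthwise crossing with probability at most $2^{Cn}e^{-cn^2}$. So almost surely all these crossings exist when $n_0$ is large.

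Start with the horizontal crossing of a window of generation $n_0$. Add the subsequent crossings in turn, each from its far end up to its first meeting with the part already built. Then delete the finite dead ends. We obtain a tree $\cT$ with one branch point, of degree three, for each window. The arc of $\cT$ ending at the branch point of $I$ has length $2^{n+o(n)}$. On it $\lambda=n+O(\log n)$ and $\ell\sim n^\sigma$, so that $e^{C\ell}=2^{o(n)}$. Each point $x$ of this arc has a reference energy $E_x\in\{E_I,E_{\hat I}\}$ for which all sites within distance $\ell$ of $x$ are good.

Different trees, including those of different intervals $I_*$, are at least $n^4$ apart. Everything constructed below lives within distance $2n^2$ of its tree. It is therefore enough to treat one tree. Since $\cT$ consists locally of whole edges of the grid $L_{n-1}\Z^2$, the distance $\arc(x,y)$ along $\cT$ satisfies
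\begin{equation}\label{geod}
|x-y|\ge\tfrac12\min\{\arc(x,y),L_{n-1}\}.
\end{equation}

\subsection{A tree of resonant sites}
Decompose $\cT$ into infinite paths, which we call \emph{chains}. At each branch point the incoming chain continues towards the right half of the window, and a new chain starts towards the left half. On each chain mark points at successive distances between $\ell$ and $2\ell$, the first one at distance $C_2\ell$ from the start. The constant $C_2$ is fixed below. By (c), we can replace each marked point by a resonant site within $\ell/10$ of it. This site inherits the reference energy and the values of $\arc$.

For these sites put
\[
K(x,y;z):=\tfrac12\big(g_x(y;z)+g_y(x;z)\big),\qquad K^0(x,y):=\tfrac12\big(g_x(y;E_x)+g_y(x;E_y)\big).
\]
By (a) and Lemma \ref{upper}, $g_x(z)$ is holomorphic for $|z-E_x|\le ce^{-\sqrt\ell}$, and there
\begin{equation}\label{gx}
|g_x(y;z)|\le2e^{\sqrt\ell-\mu|x-y|},\qquad T_V(z)g_x(z)=\delta_x+\text{negligible}.
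\end{equation}
As $T_V$ is symmetric, $g_x(y;z)-g_y(x;z)$ is negligible. By \eqref{geod}, $K(x,y)$ and $K^0(x,y)$ vanish when $\arc(x,y)>L_{n-1}$. Nearby reference energies differ by $O(2^{-n})$. Hence (b), \eqref{geod} and \eqref{gx} give, for $x\ne y$,
\begin{equation}\label{twosided}
e^{-C_1\arc(x,y)}\le|K^0(x,y)|\le e^{-\mu\arc(x,y)/5},\qquad C_1:=4C_0,
\end{equation}
where the lower bound is asserted only for $\arc(x,y)=O(\ell)$. We fix $C_2\ge\max\{1,40C_1/\mu\}$.

The two rates in \eqref{twosided} differ, so neighbours need not be the most strongly coupled sites. We remedy this by thinning each chain $x_1,x_2,\dots$. Keep $x_1$. If $x_i$ is kept, the next site kept is $x_j$ with the largest $j>i$ such that
\[
|K^0(x_i,x_j)|\ge e^{-3C_1\ell(x_i)}\lambda(x_i)^{i-j}.
\]
By \eqref{twosided}, such a $j$ exists and $j-i$ is bounded.

Let $\Gamma$ be the following rooted tree on the kept sites. Consecutive kept sites of a chain are joined by an \emph{ordinary edge}. The first site of each new chain is joined by a \emph{bridge} to the kept site of the incoming chain nearest to the branch point. Let $\dist$ be the graph distance in $\Gamma$, and let $y^-$ be the parent of $y$. We label the edge $y^-y$ by $y$. Branch points are far apart, so spheres of radius $m$ in $\Gamma$ have $O(1.01^m)$ points.

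Put $\gamma_y=|K^0(y^-,y)|$ for an ordinary edge, and $\gamma_y=1$ for the root. For a bridge, let $\gamma_y$ be the maximum of $|K^0(x,x')|$ over the pairs which it separates. Then
\begin{equation}\label{weights}
e^{-4C_1\ell}\le\gamma_y\le1\ \text{ for ordinary edges},\qquad e^{-C\ell}\le\gamma_y\le e^{-7C_1\ell}\ \text{ for bridges}.
\end{equation}
Also $|K^0(x,x')|\le e^{-c\ell\dist(x,x')}$ for $x\ne x'$. Therefore
\begin{equation}\label{bridge}
|K^0(x,x')|\le\gamma_y\min\{1,n^{C-\dist(x,x')}\}\quad\text{if the bridge $y$ separates $x,x'$}.
\end{equation}
The functions $\ell$ and $\lambda$ vary by $o(1)$ over distances $O(n^2)$. So the maximality of $j$ gives, for $x,x'$ in one chain and every edge $y$ between them,
\begin{equation}\label{chord}
|K^0(x,x')|\le2\gamma_y\,\lambda(x)^{1-\dist(x,x')},
\end{equation}
where $x$ is the earlier of the two sites.

\subsection{A matrix with prescribed decay}
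The potential $W$ will let us choose the diagonal of $K^0$. We now choose it so that the inverse matrix decays along $\Gamma$ at an adjustable rate.

Call $v\in\Gamma$ \emph{admissible} if
\begin{equation}\label{adm}
\gamma_v\le2^{\dist(v,y)}\gamma_y\quad\text{for all }y\in\Gamma.
\end{equation}
For any $x$, a minimizer of $y\mapsto2^{\dist(x,y)}\gamma_y$ is admissible, and by \eqref{weights} it lies within distance $O(\ell)$ of $x$. We can therefore realize the nodes as admissible sites, as follows. The last node of the wire $I$ precedes the bridge at the branch point of $I$, at distance $O(\ell)$ from it. Adjacent nodes are at distance $n+O(\ell)$ in $\Gamma$. Then non-adjacent nodes are at distance at least $2n-O(\ell)$, and $N_I=2^{n+o(n)}$.

To each node $w$ except the first assign a parameter $\theta_w\in[0.49,0.51]$. We define $u:\Gamma\to\R\setminus\{0\}$, equal to $1$ at the root. Let $|u_y/u_{y^-}|=1/2$ up to the first node and within distance $\ell\log n$ of a bridge. Elsewhere let $|u_y/u_{y^-}|=\theta_w$, where $w$ is the first node at or after $y$. On ordinary edges choose the signs so that $K^0(y^-,y)u_{y^-}u_y<0$.

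One correction is needed at each bridge $y$. Consider $\sum K^0(x,x')u_xu_{x'}$ over the pairs separated by $y$, and take a pair at which the maximum $\gamma_y$ is attained. This pair is within bounded distance of $y$, and the sum is affine in each of the two corresponding values of $u$. By taking a mixed difference we see that, after doubling none, one or both of these values, the sum has modulus at least $c\gamma_yu_y^2$. We then choose the common sign of $u$ on the new chain so that
\begin{equation}\label{cond}
-\sum K^0(x,x')u_xu_{x'}\asymp\gamma_yu_y^2 .
\end{equation}
By \eqref{bridge}, the pairs with $\dist(x,x')>\ell$ contribute $o(\gamma_yu_y^2)$. So these choices can be made independently of $\theta$.

Let $\cK$ be the symmetric matrix on $\Gamma$ with the quadratic form
\[
c_{\rm root}^2-\sum_{\{x,x'\}}K^0(x,x')u_xu_{x'}\Big(\frac{c_x}{u_x}-\frac{c_{x'}}{u_{x'}}\Big)^2 .
\]
It coincides with $K^0$ off the diagonal, and its diagonal is bounded.

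\begin{lemma}\label{Rlemma}
There is a symmetric kernel $R$ with $\cK R=1$, whose entries are continuous in $\theta$ for the product topology, such that
\begin{equation}\label{Rdecay}
|R(x,x')|\le2^{o(n)}\,0.52^{\dist(x,x')},
\end{equation}
where $n$ is the larger of the two generations. If $v$ is a node and $w$ is a node immediately following it, then
\begin{equation}\label{Rvw}
R(v,v)\asymp1/\gamma_v,\qquad |R(v,w)|\asymp|u_w/u_v|/\gamma_v=\theta_w^{\,n}\,2^{o(n)}.
\end{equation}
\end{lemma}

\begin{proof}
Put $(\cL c)_y=c_y-(u_y/u_{y^-})c_{y^-}$ and $(\cL c)_{\rm root}=c_{\rm root}$. The difference $c_x/u_x-c_{x'}/u_{x'}$ is the sum of $\pm(\cL c)_y/u_y$ over the edges between $x$ and $x'$. Hence $\cK=\cL^{\top}\cB\cL$, where $\cB$ has the entry $1$ at the root and, for edges $y\ne y'$,
\[
\cB(y,y)=-u_y^{-2}\sum K^0(x,x')u_xu_{x'},\qquad|\cB(y,y')|\le C\sum9^{\dist(x,x')}|K^0(x,x')|.
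\]
The first sum is over the pairs separated by $y$, and the second over those separated by both $y$ and $y'$. No pair with $K^0\ne0$ is separated by two bridges. By \eqref{weights}, the weight of a bridge is $o(1)$ times that of any nearby ordinary edge. Thus \eqref{bridge}, \eqref{chord} and \eqref{cond} give
\[
\cB(y,y)\asymp\gamma_y,\qquad|\cB(y,y')|\le o(1)\,10^{-\dist(y,y')}\sqrt{\gamma_y\gamma_{y'}}.
\]
The Neumann series now yields an inverse kernel, continuous in $\theta$, with
\begin{equation}\label{Binv}
\Big|\cB^{-1}(y,y')-\frac{\delta_{yy'}}{\cB(y,y)}\Big|\le\frac{\epsilon\,8^{-\dist(y,y')}}{\sqrt{\gamma_y\gamma_{y'}}},
\end{equation}
where $\epsilon\to0$ as $n_0\to\infty$. Write $y\preceq x$ if $y$ lies on the path from the root to $x$. We set $R=\cL^{-1}\cB^{-1}(\cL^{\top})^{-1}$, that is,
\[
R(x,x')=\sum_{y\preceq x,\ y'\preceq x'}\frac{u_x}{u_y}\,\cB^{-1}(y,y')\,\frac{u_{x'}}{u_{y'}} .
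\]
Since $|u_x/u_y|\le2\cdot0.51^{\dist(x,y)}$ for $y\preceq x$, this gives \eqref{Rdecay}.

Let $w=v$, or let $w$ be a node immediately following $v$. The diagonal term in \eqref{Binv} contributes $\sum_{y\preceq v}(u_v/u_y)^2/\cB(y,y)$ to $(u_v/u_w)R(v,w)$. By \eqref{adm} this sum is $\asymp1/\gamma_v$. Again by \eqref{adm}, the remainder is at most
\[
\frac{\epsilon}{\gamma_v}\sum_{y\preceq v,\ y'\preceq w}\Big|\frac{u_v}{u_y}\Big|\Big|\frac{u_v}{u_{y'}}\Big|\,\frac{2^{(\dist(y,v)+\dist(y',v))/2}}{8^{\dist(y,y')}}\le\frac{C\epsilon}{\gamma_v}.
\]
Here we used $0.51\sqrt2<1$ for the vertices before $v$, and $\sqrt2<8\cdot0.49$ for those after $v$. This proves \eqref{Rvw}.
\end{proof}

\subsection{Proof of Proposition \ref{reduction}}
Near the wire $I$ let $z$ range over the disc $|z-E_I|\le2^{6-n}$, and put $Y(z)=K(z)-K^0$. By \eqref{geod}, \eqref{gx} and Cauchy's estimates,
\begin{equation}\label{Y}
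2^n|Y(x,y)|+|K'(x,y)|+|K''(x,y)|\le2^{o(n)}10^{-\dist(x,y)}.
\end{equation}
For real $z$ the matrices $K'(x,y)$ and $\langle g_x,-T_V'g_y\rangle$ have the same diagonal. It is bounded below by \eqref{herg}, because $\|g_x\|\ge1$. Off the diagonal both matrices are $O(e^{-c\ell\dist(x,y)})$. Consequently,
\begin{equation}\label{gram}
\text{their quadratic forms are $\ge c$ and agree up to a factor $1+o(1)$.}
\end{equation}

Let $P_0$ be obtained from $R$ by deleting the entries with $\dist(x,y)>\min\{\lambda(x),\lambda(y)\}^2$. Define
\[
P(x,y;z):=\sum_{0\le m\le\min\{\lambda(x),\lambda(y)\}}\big((-P_0Y(z))^mP_0\big)(x,y).
\]
This kernel is symmetric and has range $O(n^3)$ in $\Gamma$. By \eqref{Rdecay} and \eqref{Y}, the term $m=1$ is at most $2^{-n+o(n)}0.52^{\dist(x,y)}$, the terms $m\ge2$ add up to $O(2^{-2n+o(n)})$, and
\begin{equation}\label{param}
(\cK+Y(z))P(z)=1+\text{negligible}.
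\end{equation}

For a node $v$ put $Z_v=\langle P_0\delta_v,K'(E_v)P_0\delta_v\rangle$. By \eqref{Rvw} and \eqref{gram}, $c\le Z_v\le2^{o(n)}$. We choose $\theta$ so that
\begin{equation}\label{tune}
|R(v,w)|=J(v,w)\sqrt{Z_vZ_w}\quad\text{whenever the node $w$ immediately follows $v$}.
\end{equation}
To see that this is possible, let $\Delta_w(\theta)$ be the right side minus the left side. The right side is $2^{-n+o(n)}$. By \eqref{Rvw}, $\Delta_w>0$ when $\theta_w=0.49$ and $\Delta_w<0$ when $\theta_w=0.51$, whatever the other parameters are. Consider the map which replaces each $\theta_w$ by the point of $[0.49,0.51]$ nearest to $\theta_w+\Delta_w(\theta)$. It has a fixed point by the Schauder--Tychonoff theorem, and at a fixed point all $\Delta_w$ vanish.

Next define $D_x=0$ if $x\in\Gamma$ is not a node, and
\[
1/D_v=-P(v,v;E_v)+Z_v\,(J(v,v)-E_v)
\]
for nodes. The right side is $-R(v,v)+o(1)$, so $D$ is bounded. Finally, let $W=0$ off the trees $\Gamma$, and
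\begin{equation}\label{W}
1/W_x=\cK(x,x)+D_x-K^0(x,x),\qquad x\in\Gamma .
\end{equation}
Each $x\in\Gamma$ is resonant, that is, $|K^0(x,x)|\ge\lambda(x)^{\alpha_1}$. Hence $|W|\le2\lambda^{-\alpha_1}\le\varepsilon\lambda^{-\alpha}$ on $\Gamma$ if $n_0$ is large.

Choose $\xi_v=\pm Z_v^{-1/2}$ so that $\xi_v\xi_wR(v,w)>0$ for adjacent nodes. This is possible because the nodes form a tree. Define $\Xi$, $\Phi$ and $\Lambda$ by
\begin{gather*}
(J-z+\Xi(z))(w,v)=\xi_w\xi_v\big(\delta_{wv}/D_v+P(w,v;z)\big),\\
\Phi_v(z)=\xi_v\sum_{x\in\Gamma}P(x,v;z)g_x(z),\qquad\Lambda_v=W_vD_v/\xi_v .
\end{gather*}
By \eqref{gx} and \eqref{W}, up to negligible terms,
\[
T_{V+W}g_x=(1+WK)\delta_x=W(\cK+Y+D)\delta_x,\qquad x\in\Gamma.
\]
Together with \eqref{param} this gives $T_{V+W}\Phi_v=\xi_vW(1+DP)\delta_v+\text{negligible}$, which is (i).

We turn to (ii). On the diagonal, $P(v,v;z)=P(v,v;E_v)-Z_v(z-E_v)+O(2^{-2n+o(n)})$, so $\Xi(v,v)=O(2^{-2n+o(n)})$. For adjacent nodes, \eqref{tune} gives $|\Xi|\le2^{-n+o(n)}0.52^n$. For the remaining pairs, \eqref{Rdecay} gives $|\Xi|\le2^{o(n)}0.52^{2n}$. Since $0.52^2<2^{-1.88}$, the bound for $\Xi$ follows, and Cauchy's estimate gives the bound for $\Xi'$.

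The bounds on $\Lambda_v$ and $\Phi_v'$ in (iii) follow from \eqref{gx}, \eqref{Rdecay} and \eqref{Y}. By \eqref{gram} and the definition of $Z_v$, we have $\langle\Phi_v,-T_V'\Phi_v\rangle=1+o(1)$. For $w\ne v$ the inner product is at most $2^{o(n)}0.52^n$. The statement on supports follows from \eqref{geod} and the range of $P$. \qed

\section{Absolutely continuous spectrum}\label{s5}

In this section $W$ is given by Proposition \ref{reduction}, and $T=T_{V+W}$.

\subsection{Two lemmas}
The first lemma replaces the one-dimensional principle that bounded solutions imply absolutely continuous spectrum (cf.\ \cite{Si}).

\begin{lemma}\label{crit}
Let $E\in\Omega_{V+W}$, and let $r:\Z^d\to\mathbb C$ decay faster than any power. Suppose that $\psi_n\in\ell^2$ and $T(E)\psi_n=r+s_n$, where
\[
\|\psi_n\|\le C\tau_n^{1/2},\qquad\|s_n\|\le C\tau_n^{-1/2},\qquad\tau_n\to\infty .
\]
If $\im\langle\psi_n,s_n\rangle\not\to0$, then $E\in\Sigma(V+W)$.
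\end{lemma}

\begin{proof}
Put $z_n=E+i/\tau_n$ and $G=T(z_n)^{-1}$. Then $\psi_n=G(r+\tilde s_n)$ with $\|\tilde s_n\|\le C\tau_n^{-1/2}$. Suppose that $E\notin\Sigma(V+W)$. The norm limit of $\sw(\im G)\sw$ is nonnegative and has zero diagonal, so it vanishes. Thus $\im\langle r,Gr\rangle\to0$. By \eqref{herg}, $\im G\ge c\tau_n^{-1}GG^*$, and hence $\|G^*r\|=o(\tau_n^{1/2})$. It follows that
\[
\im\langle r,\psi_n\rangle=\im\langle r,Gr\rangle+\im\langle G^*r,\tilde s_n\rangle\to0 .
\]
But $\langle\psi_n,T(E)\psi_n\rangle$ is real, so $\im\langle\psi_n,s_n\rangle=\im\langle r,\psi_n\rangle$. This is a contradiction.
\end{proof}

For a non-dyadic $E\in I_*$, let $I_n$ be the window of generation $n$ containing $E$, and let $I_n^\circ$ be the other half of $I_{n-1}$. Write
\[
E=E_{I_n}+2h_n\cos k_n,\quad 0<k_n<\pi,\qquad N_n=N_{I_n},\qquad\tau_n=\frac{N_n}{h_n\sin k_n}.
\]
By the Borel--Cantelli lemma, for almost every $E$ and all large $n$,
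\begin{equation}\label{edge}
\dist(E,\partial I_n)\ge n^{-3/2}2^{-n},\qquad\text{and hence}\qquad\sin k_n\ge cn^{-3/4}.
\end{equation}

\begin{lemma}\label{solution}
For almost every $E\in I_*$ there is a function $\zeta$ on the nodes, supported on the wires $I_n$ and $I_n^\circ$, such that $(J-E+\Xi(E))\zeta$ is negligible and, for large $n$:
\begin{itemize}
\item[(i)] the sum of $|\zeta_v|^2$ over the wires $I_n$ and $I^\circ_n$ is at most $C\tau_n$;
\item[(ii)] on the wire $I_n$, for $N_n/4\le j\le3N_n/4$,
\[
|\zeta_j|^2\le\frac{C}{h_n\sin k_n},\qquad|\zeta_{j+1}-\zeta_{j-1}|^2\le\frac{C\sin k_n}{h_n},\qquad a_j^{I_n}\im(\zeta_j\bar\zeta_{j+1})\ge\frac12 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Assume \eqref{edge} for $n\ge n_1$, with $n_1$ large. We call the union of the wires $I_n$, $n\ge n_1$, the \emph{ray}, and the wires $I_n^\circ$, $n>n_1$, the \emph{side wires}. We solve the equation restricted to their union, except at the first node. There are three steps.

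\emph{Step 1: elimination of the side wires.} The restriction of $J$ to a side wire has its spectrum in $I_n^\circ$. By \eqref{edge}, the restrictions of $J-E$ and $J-E+\Xi$ to it have inverses of norm $O(n^{3/2}2^n)$. These bounds survive conjugation by $e^{j/n^5}$. So the kernels of the inverses decay at the rate $n^{-5}$, while the wire has length $2^{n+o(n)}$. The same holds for the half-line Jacobi matrix of $\mu_{I_n^\circ}$.

Taking the Schur complement, we obtain an equation
\[
(J_E+\tilde\Xi)\zeta=0
\]
on the ray. Here $J_E$ is the tridiagonal Schur complement for $J-E$ alone. The kernel $\tilde\Xi$ is real symmetric, has range $O(n^4)$ and size $2^{-9n/5+o(n)}$, and equals $\Xi$ except within $O(n^4)$ nodes of a branch point. A solution of size $2^{n/2+o(n)}$ extends to each side wire with squared norm at most $2^{n+o(n)}\le\tau_n$, and the extension is negligible on the second half of that wire. Continuing it by zero therefore causes only negligible errors.

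\emph{Step 2: the equation $J_E\varphi=0$.} Let $f^{(n)}$ be the Weyl solution at $E+i0$ for the half-line Jacobi matrix of $\mu_{I_n}$. By \eqref{ab} it is a Jost solution. The usual Volterra iteration loses a factor $e^{C/\sin k_n}=2^{o(n)}$, so we can normalize it by
\begin{equation}\label{jost}
f_j^{(n)}=(h_n\sin k_n)^{-1/2}e^{-ijk_n}\big(1+O(2^{o(n)}/j)\big).
\end{equation}
Its flux $a_j\im(f_j\bar f_{j+1})$ equals $1$.

Continue $f^{(n+1)}$ backwards to the wire $I_n$ as a solution $\varphi$ of $J_E\varphi=0$, and consider the equation at the last node $N$ of $I_n$. Up to a negligible multiple of $\varphi_N$, the two outgoing wires contribute to it
\[
-\frac{h_n^2}2\int\frac{d(\mu_{I_{n+1}}+\mu_{I^\circ_{n+1}})(x)}{x-E-i0}\,\varphi_N=-h_n^2\int\frac{d\nu_{I_n}(x)}{x-E-i0}\,\varphi_N=h_ne^{-ik_n}\varphi_N ,
\]
by \eqref{split}. In the equation for $f^{(n)}$ the corresponding term is $a_Nf^{(n)}_{N+1}=h_ne^{-ik_n}f^{(n)}_N(1+O(2^{-n+o(n)}))$. Hence on the wire $I_n$ we have $\varphi=c\,(f^{(n)}+c'\overline{f^{(n)}})$ with $|c'|\le2^{-n+o(n)}$. Conservation of flux gives $|c|^2(1-|c'|^2)=1$.

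Thus the transition matrices between successive bases $(f^{(n)},\overline{f^{(n)}})$ are diagonal and unitary up to errors $2^{-n+o(n)}$. Passing to the limit along a subsequence, we obtain a solution $\varphi$ on the whole ray with flux $1$. On each wire it has the form \eqref{jost}, up to a constant factor of modulus $1+o(1)$.

\emph{Step 3: the perturbation $\tilde\Xi$.} Number the nodes of the ray consecutively and write $\zeta_j=X_j^1\varphi_j+X_j^2\bar\varphi_j$. By variation of constants, $\zeta$ is a solution if
\begin{equation}\label{X}
X_{j+1}-X_j=\sum_lQ_{jl}X_l,\qquad Q_{jl}=\frac{\tilde\Xi(j,l)}{2i}\begin{pmatrix}\bar\varphi_j\varphi_l&\bar\varphi_j\bar\varphi_l\\-\varphi_j\varphi_l&-\varphi_j\bar\varphi_l\end{pmatrix}.
\end{equation}
Here $\sum_l\|Q_{jl}\|\le q_n=2^{-4n/5+o(n)}$. We look for matrices $S_j$ such that $X_{j+1}=S_jX_j$ implies \eqref{X}. If $S(l,j)$ denotes the resulting propagator from $j$ to $l$, the requirement is $S_j=1+\sum_lQ_{jl}S(l,j)$. Since $Q$ has range $O(n^4)$ and $n_1$ is large, this is a contraction in the supremum norm on the set $\|S_j-1\|\le2q_n$. Its fixed point satisfies
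\[
S_j=1+\sum_lQ_{jl}+O(2^{-8n/5+o(n)}).
\]

The bound $q_n$ is not summable along the ray, so we use oscillation in the energy, an idea familiar from \cite{Ki}. Divide each wire into $2^{n/2+o(n)}$ blocks of length $\asymp2^{n/2}$. The product of the $S_j$ over a block $\mathfrak b$ is
\[
1+\sum_{j,l\in\mathfrak b}Q_{jl}+O(2^{-3n/5+o(n)}).
\]
As $\tilde\Xi$ is real symmetric, the diagonal entries of the sum are purely imaginary. In the off-diagonal entries replace $\tilde\Xi$ by $\Xi$, and $\varphi$ by the leading term of \eqref{jost}. This costs $2^{o(n)}q_n$. So the product differs from a diagonal unitary matrix by at most
\begin{equation}\label{err}
2^{-3n/5+o(n)}+2^{n+o(n)}\sum_{|m|\le n^4}|F_{\mathfrak b,m}(E,k_n)|,
\end{equation}
where
\[
F_{\mathfrak b,m}(E,k)=\sum_{j,\,j+m\in\mathfrak b}\Xi(j,j+m;E)e^{-2ijk}.
\]
For a fixed window $I$ and $E\in I$ we have $|F(E,k)|\le|F(E_I,k)|+\int_I|\partial_EF(E',k)|\,dE'$. By Parseval's identity and Proposition \ref{reduction}(ii), the integral of the right side over $k\in(0,\pi)$ is $O(2^{n/4-9n/5})$. Since $|dE|\le|I|\,|dk_n|$, the mean of $|F(E,k_n(E))|$ over $I$ obeys the same bound. Hence the sum of \eqref{err} over the blocks of the wire $I_n$ has mean at most $2^{-n/20+o(n)}$ over $E\in I_*$.

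For almost every $E$ the errors \eqref{err} are therefore summable along the ray, and their sum is small if $n_1$ is large. Start from $X=(1,0)$. Then $X_j$ is bounded, and the flux of $\zeta$, which equals $|X^1_j|^2-|X_j^2|^2$, is at least $1/2$. The other bounds follow from \eqref{jost} and $\|X_{j+1}-X_j\|\le Cq_n$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(ii)}
Let $E\in I_*\cap\Omega_{V+W}$ be as in Lemma \ref{solution}. We show that $E\in\Sigma(V+W)$. All functions of $z$ are evaluated at $E$, and we write $\Phi\zeta=\sum_v\zeta_v\Phi_v$.

By \eqref{herg} and Proposition \ref{reduction}(iii), $\Phi$ is bounded on the square summable sequences supported on the wires $I_n$, $I_n^\circ$. By Proposition \ref{reduction}(i) and Lemma \ref{solution}, the function
\[
r:=T(E)\Phi\zeta
\]
decays faster than any power of $|x|$.

We have $\tau_n=2^{2n+o(n)}$. Consequently $\sum_{m\le n}\tau_m\le10\tau_n$ for infinitely many $n$, since otherwise these sums would be $O((10/9)^n)$. We consider only such $n$.

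Fix a smooth nonincreasing function $\chi_0$ equal to $1$ on $[0,1/3]$ and to $0$ on $[2/3,1]$. Put $\chi_j=\chi_0(j/N_n)$ on the wire $I_n$, $\chi=0$ on all its descendants, and $\chi=1$ at the other nodes. The vector $\kappa=[J,\chi]\zeta$ is supported on the wire $I_n$, where
\[
\kappa_j=a_j(\chi_{j+1}-\chi_j)\zeta_{j+1}-a_{j-1}(\chi_j-\chi_{j-1})\zeta_{j-1}.
\]
By Lemma \ref{solution} and \eqref{ab}, $|\kappa_j|\le C(h_n\sin k_n)^{1/2}/N_n$. Thus
\begin{equation}\label{norms}
\|\chi\zeta\|\le C\tau_n^{1/2},\qquad\|\kappa\|\le C\tau_n^{-1/2},
\end{equation}
and
\begin{equation}\label{flux}
\im\langle\chi\zeta,\kappa\rangle=\sum_j(\chi_j^2-\chi_{j+1}^2)\,a_j\im(\zeta_j\bar\zeta_{j+1})\ge\frac12 .
\end{equation}

By Proposition \ref{reduction}(i), up to negligible terms,
\[
T\Phi(\chi\zeta)=r+\Lambda\kappa+\Lambda[\Xi,\chi]\zeta .
\]
The term $\Lambda\kappa$ may be too large for Lemma \ref{crit}, and we remove it by a corrector. Differentiate the identity in Proposition \ref{reduction}(i) with respect to $z$. Its remainder is holomorphic, so its derivative is also negligible. We get, again up to negligible terms,
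\[
T\Phi'\kappa=-\Lambda\kappa+\Lambda\Xi'\kappa-T'\Phi\kappa .
\]
By Proposition \ref{reduction}(ii) and (iii),
\[
\|\Lambda[\Xi,\chi]\zeta\|+\|\Lambda\Xi'\kappa\|\le2^{o(n)}\big(2^{-9n/5}N_n^{-1}\tau_n^{1/2}+2^{-4n/5}\tau_n^{-1/2}\big)=o(\tau_n^{-1/2}).
\]
Hence $\psi_n:=\Phi(\chi\zeta)+\Phi'\kappa$ satisfies
\[
T(E)\psi_n=r+s_n,\qquad s_n=-T'\Phi\kappa+o(\tau_n^{-1/2}).
\]
Since $\|\Phi'\kappa\|\le2^{o(n)}\tau_n^{-1/2}$, the bounds \eqref{norms} give $\|\psi_n\|\le C\tau_n^{1/2}$ and $\|s_n\|\le C\tau_n^{-1/2}$. Finally, by Proposition \ref{reduction}(iii),
\[
\langle\psi_n,s_n\rangle=\langle\Phi(\chi\zeta),-T'\Phi\kappa\rangle+o(1)=\langle\chi\zeta,\kappa\rangle+o(1).
\]
By \eqref{flux}, Lemma \ref{crit} applies and $E\in\Sigma(V+W)$. The intervals $I_*$ cover $U$, so Lemma \ref{support} completes the proof. \qed

\appendix
\section{Auxiliary facts}

\textbf{(A1)} A trace class valued holomorphic function with nonnegative imaginary part in the upper half-plane has boundary values in the Hilbert--Schmidt norm at almost every real point \cite{dB}, \cite{BE}.

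\textbf{(A2)} Let the sites of $\Z^m$ be open or closed at random, the states of sets at distance greater than $k$ being independent. Call $x,y$ $*$-neighbours if $|x-y|=1$. If each site is closed with probability at most $\epsilon(k,m)$, then a given site belongs to a $*$-connected set of $N$ closed sites with probability at most $e^{-N}$. This is Peierls' argument: there are at most $C^N$ such sets, and each contains $cN$ independent sites. If a planar rectangle has no open lengthwise crossing, then a $*$-connected set of closed sites joins its long sides.

\textbf{(A3)} Consider the weight $(1-x)^a(1+x)^bw(x)$ on $[-1,1]$, where $a,b>-1$ and $w$ is positive and real analytic on $[-1,1]$. Its Jacobi parameters satisfy $a_j=\frac12+O(j^{-2})$ and $b_j=O(j^{-2})$ \cite[Theorem 1.10]{KMVV}. After an affine change of variable, $\mu_I$ has this form with $\{a,b\}=\{0,\frac12\}$.

\begin{thebibliography}{99}

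\bibitem{AM} M. Aizenman and S. Molchanov, \emph{Localization at large disorder and at extreme energies: an elementary derivation}, Comm. Math. Phys. 157 (1993), 245--278.

\bibitem{ASFH} M. Aizenman, J. Schenker, R. Friedrich and D. Hundertmark, \emph{Finite-volume fractional-moment criteria for Anderson localization}, Comm. Math. Phys. 224 (2001), 219--253.

\bibitem{AEL} J. Avron, P. Exner and Y. Last, \emph{Periodic Schr\"odinger operators with large gaps and Wannier--Stark ladders}, Phys. Rev. Lett. 72 (1994), 896--899.

\bibitem{BE} M. Birman and S. \`Entina, \emph{The stationary method in the abstract theory of scattering}, Math. USSR Izv. 1 (1967), 391--420.

\bibitem{BSS} A. Boutet de Monvel, P. Stollmann and G. Stolz, \emph{Absence of continuous spectral types for certain nonstationary random models}, arXiv:math-ph/0404072.

\bibitem{dB} L. de Branges, \emph{Perturbations of self-adjoint transformations}, Amer. J. Math. 84 (1962), 543--560.

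\bibitem{BGP} J. Br\"uning, V. Geyler and K. Pankrashkin, \emph{Spectra of self-adjoint extensions and applications to solvable Schr\"odinger operators}, Rev. Math. Phys. 20 (2008), 1--70.

\bibitem{DLYZ} D. Damanik, X. Li, J. You and Q. Zhou, \emph{Stability of spectral types of quasi-periodic Schr\"odinger operators with respect to perturbations by decaying potentials}, arXiv:2212.03113.

\bibitem{DJLS} R. del Rio, S. Jitomirskaya, Y. Last and B. Simon, \emph{Operators with singular continuous spectrum, IV}, J. Anal. Math. 69 (1996), 153--200.

\bibitem{DMS} R. del Rio, N. Makarov and B. Simon, \emph{Operators with singular continuous spectrum, II}, Comm. Math. Phys. 165 (1994), 59--67.

\bibitem{Ex} P. Exner, \emph{Contact interactions on graph superlattices}, J. Phys. A 29 (1996), 87--102.

\bibitem{GH} F. Gesztesy and H. Holden, \emph{A new class of solvable models in quantum mechanics describing point interactions on the line}, J. Phys. A 20 (1987), 5157--5177.

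\bibitem{Go} A. Gordon, \emph{Pure point spectrum under 1-parameter perturbations and instability of Anderson localization}, Comm. Math. Phys. 164 (1994), 489--505.

\bibitem{Ki} A. Kiselev, \emph{Absolutely continuous spectrum of one-dimensional Schr\"odinger operators and Jacobi matrices with slowly decreasing potentials}, Comm. Math. Phys. 179 (1996), 377--400.

\bibitem{KP} F. Klopp and K. Pankrashkin, \emph{Localization on quantum graphs with random vertex couplings}, J. Stat. Phys. 131 (2008), 651--673.

\bibitem{KM} A. Kostenko and M. Malamud, \emph{Spectral theory of semibounded Schr\"odinger operators with $\delta'$-interactions}, Ann. Henri Poincar\'e 15 (2014), 501--541; arXiv:1212.1691.

\bibitem{KMVV} A. Kuijlaars, K. McLaughlin, W. Van Assche and M. Vanlessen, \emph{The Riemann--Hilbert approach to strong asymptotics for orthogonal polynomials on $[-1,1]$}, Adv. Math. 188 (2004), 337--398.

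\bibitem{LS} Y. Last and B. Simon, \emph{Eigenfunctions, transfer matrices, and absolutely continuous spectrum of one-dimensional Schr\"odinger operators}, Invent. Math. 135 (1999), 329--367.

\bibitem{LK} I. Lifshitz and V. Kirpichenkov, \emph{Tunnel transparency of disordered systems}, Sov. Phys. JETP 50 (1979), 499--511.

\bibitem{MS} F. Martinelli and E. Scoppola, \emph{Remark on the absence of absolutely continuous spectrum for $d$-dimensional Schr\"odinger operators with random potential for large disorder or low energy}, Comm. Math. Phys. 97 (1985), 465--471.

\bibitem{Pe} J. Pendry, \emph{Quasi-extended electron states in strongly disordered systems}, J. Phys. C 20 (1987), 733--742.

\bibitem{Re} C. Remling, \emph{The absolutely continuous spectrum of Jacobi matrices}, Ann. of Math. 174 (2011), 125--171.

\bibitem{Si} B. Simon, \emph{Bounded eigenfunctions and absolutely continuous spectra for one-dimensional Schr\"odinger operators}, Proc. Amer. Math. Soc. 124 (1996), 3361--3369.

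\bibitem{SS} B. Simon and T. Spencer, \emph{Trace class perturbations and the absence of absolutely continuous spectra}, Comm. Math. Phys. 125 (1989), 113--125.

\bibitem{We} F. Wegner, \emph{Bounds on the density of states in disordered systems}, Z. Phys. B 44 (1981), 9--15.

\end{thebibliography}

\end{document}
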